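# Unbounded Reentrant Enhancement of the Localization Length in a Quasiperiodic Thue–Morse Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Su–Schrieffer–Heeger chain with a cosine onsite potential of frequency $\beta$ multiplied by Thue–Morse signs. Yıldız and Tanatar found numerically that its mid-spectrum localization length recovers by a factor of $11.1$ as the potential grows. We prove that the recovery can be arbitrarily large while the localization length stays finite. This occurs at weak dimerization for all irrational $\beta$ close enough to $5/8$, where we obtain the scaling function of the Lyapunov exponent explicitly. The same holds near $\beta=1/8$ with the intercell bonds dominant. Near $\beta=1/2$ we prove reentrance for every intracell-dominated hopping ratio. For the golden-mean frequency and strong dimerization we prove it for the whole central 5% of the spectrum. In that limit, displacing the mask by one site gives the middle state two reentrant minima.

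## Introduction

Random potentials localize waves in one dimension [1], while a quasiperiodic cosine does so only above a threshold [2]. In dimerized chains a stronger modulation can also weaken localization over an intermediate range [3]. Yıldız and Tanatar [4] found such a response in a Su–Schrieffer–Heeger (SSH) chain whose cosine carries a Thue–Morse (TM) sign mask. At hopping ratio $0.7$ and golden-mean frequency, their computed Lyapunov exponent drops by a factor of $11.1$ and remains positive. Their dimer estimate relates the effect to the alignment of the mask with the bonds, but leaves the dependence on the modulation strength open.

Later analytical work concerns chains without a mask. Chang et al. [5] explain reentrance through crossings of the central gap edge with a zero-growth contour. Yıldız and Tanatar [6] prove it for weakly coupled dimers with a specially chosen potential. Both use Avila's global theory [7], which applies to transfer matrices driven by a rotation alone. Herman's method and its extensions [8–11] tolerate a mask or a background sequence, but give positive exponents only when the modulation is large on the scale of the hopping.

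Our central result is that the enhancement in the TM chain has no upper bound. Large enhancements occur at weak modulation, so the main difficulty is a lower bound on the exponent, inside the spectrum, in that regime. We obtain it near dyadic frequencies. There we find lines of complex phase that pass through gaps of the TM spectrum. Transfer matrices grow uniformly on these lines, and this growth survives when the frequency becomes irrational.

The proof uses the TM trace map [12] and the convexity argument of Refs. [8–10]. The approximation of rescaled traces by a cosine is due to Liu and Qu [13]; see also Ref. [14].

## Model and analytical diagnostics

The chain of Ref. [4] is

$$
(H\psi)_\ell=-t_\ell\psi_{\ell+1}-t_{\ell-1}\psi_{\ell-1}+\epsilon_\ell\psi_\ell,\qquad
\epsilon_\ell=(-1)^{S_{\ell-1}}\delta\cos(2\pi\beta\ell+\theta),
\tag{1}
$$

where $S_0=0$, $S_{2n}=S_n$ and $S_{2n+1}=1-S_n$. The intracell hopping is $t_{2n-1}=1$ and the intercell hopping is $t_{2n}=J>0$. On the infinite chain the signs of the cells range over the hull of the TM sequence. A cell with $u=E-\epsilon_{2n-1}$ and $v=E-\epsilon_{2n}$ propagates $(\psi_{2n-1},\psi_{2n-2})$ by

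$$
T(u,v)=\begin{pmatrix}(uv-1)/J&v\\-u&-J\end{pmatrix},\qquad \det T=1 .
\tag{2}
$$

Let $\mathcal T_L$ be the product over $L$ sites, and set

$$
\gamma(E,y)=\lim_{L\to\infty}\frac1L\big\langle\ln\|\mathcal T_L(\theta+iy)\|\big\rangle .
$$

Brackets denote the average over the real phase and, where relevant, the hull. The Lyapunov exponent is $\gamma(E)=\gamma(E,0)$, and the localization length is $1/\gamma$. For irrational $\beta$, $\gamma$ is the almost sure growth rate. By subadditivity it is upper semicontinuous in all parameters.

Subharmonicity makes $\langle\ln\|\mathcal T_L\|\rangle$ convex in $y$, and it is even. Since $e^{iL\theta}\mathcal T_L(\theta)$ is a polynomial in $e^{i\theta}$, this average minus $Ly$ is nonincreasing. Its limit is at least $L\ln(\delta/2\sqrt J)$, as the upper left entry shows. Hence [8,10]

$$
\gamma(E,y)-y\le\gamma(E)\le\gamma(E,y)\quad(y\ge0),\qquad
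\gamma(E)\ge\ln\frac{\delta}{2\sqrt J}.
\tag{3}
$$

Let $\Sigma$ be the union of the spectra over the phase and the hull. Reversing the mask and the sign of $\psi$ on one sublattice sends $H$ to $-H$. Thus $\Sigma$ and $\gamma$ are symmetric in $E$. The middle state has energy and exponent

$$
E_*=\operatorname{dist}(0,\Sigma),\qquad \gamma_*(\beta,\delta)=\gamma(E_*),\qquad \xi_*=1/\gamma_* .
$$

The energy $E_*$ is continuous in $(\beta,\delta)$ by the usual cutoff argument [15]. Each point of $\Sigma$ has an approximate eigenvector on $L$ sites with error $O(L^{-1/2})$. After a shift of $\theta$, changing $\beta$ alters the potential there by $O(L|\Delta\beta|)$.

We call the chain *reentrant with enhancement greater than $K$* if there are $0<\delta_0<\delta_1<\delta_2<\delta_3$ such that $\gamma_*>0$ on all of $[\delta_0,\delta_2]$ and

$$
\gamma_*(\delta_0)<\gamma_*(\delta_1),\qquad
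\gamma_*(\delta_1)>K\gamma_*(\delta_2),\qquad
\gamma_*(\delta_3)>\gamma_*(\delta_1).
\tag{4}
$$

A suitable $\delta_3$ always exists by Eq. (3). Our estimates are stable under small changes of energy. They therefore give Eq. (4) for averages over sufficiently narrow central windows as well.

## Results

### Unbounded enhancement of the localization length

Take either $(\beta_0,\rho)=(5/8,\,1/\sqrt2)$ or $(\beta_0,\rho)=(1/8,\,-1/\sqrt2)$, and write

$$
J^2=1-\rho\eta^2,\qquad \delta=s\eta,\qquad \mu=2\rho(1-s^2),\qquad \kappa=1+\rho ,
\tag{5}
$$

with $\eta>0$. The first choice is intracell dominated and the second is intercell dominated. Define

$$
f_s(z)=\tfrac12\mu s^4z^2-\tfrac52\kappa\mu^2s^2z,\qquad
\Phi(s)=\frac18\Big\langle\sqrt{f_s(\cos2\varphi)-\min_{[-1,1]}f_s}\Big\rangle .
$$

The function $\Phi$ is positive on $(0,1)$ and tends to zero at both ends.

**Theorem 1.** *Let $I\subset(0,1)$ be compact. For small $\eta$, $\gamma_*(\beta,s\eta)$ converges as $\beta\to\beta_0$, uniformly for $s\in I$. As $\eta\to0$,*

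$$
\lim_{\beta\to\beta_0}\gamma_*(\beta,s\eta)=\eta^3[\Phi(s)+o(1)],\qquad
\limsup_{\beta\to\beta_0}\gamma_*(\beta,\eta)\le\frac{\eta^4}{32\pi}[1+o(1)],
\tag{6}
$$

*the first uniformly on $I$. Consequently, for every $K$ and all sufficiently small $\eta$, the chain is reentrant with enhancement greater than $K$ at every irrational $\beta$ in an open interval around $\beta_0$.*

In the intracell-dominated case, Eq. (6) gives

$$
\frac{\xi_*(\eta)}{\xi_*(\eta/2)}>\frac{10}{\sqrt{1-J^2}}
\tag{7}
$$

for $J$ close to $1$ and then $\beta$ close to $5/8$. Equation (7) does not assert that $\xi_*$ is finite at exactly $\delta=\eta$. The finite enhancements of Theorem 1 are reached just below that value.

### Dependence on dimerization

**Theorem 2.** *For every $0<J<1$ there is an open interval around $1/2$ in which every irrational $\beta$ gives a reentrant chain, with enhancement greater than one.*

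At strong dimerization we can treat every frequency and either registration of the mask. Let $\nu$ be the fraction of strong bonds whose sites have opposite mask signs. Equation (1) with $J<1$ has $\nu=1$. A mask displaced by an odd number of sites has $\nu=1/3$ [4]. So does the intercell-dominated chain, after energies are rescaled by its strong bond.

Put $r_1=|\sin\pi\beta|$, $r_2=|\cos\pi\beta|$ and

$$
W(r,r')=\frac12\sum_\pm\operatorname{Re}\operatorname{arccosh}\frac{Er\pm\sqrt{1+r'^2(\delta^2-E^2)}}{\delta}\ \ge0 .
$$

**Theorem 3.** *As $J\to0$, uniformly for bounded $E$ and for $\delta$ in compact subsets of $(0,\infty)$,*

$$
\gamma(E)=\ln\frac{\delta}{2\sqrt J}+\nu W(r_1,r_2)+(1-\nu)W(r_2,r_1)+O(J^{1/5}).
\tag{8}
$$

*For $\beta=(\sqrt5-1)/2$ and all small $J$ the following hold.*

*(a) If $\nu=1$, every energy of the bulk window with normalized index in $[0.475,0.525]$ obeys the bounds*

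| $\delta$ | $0.1$ | $0.8$ | $1/r_1\simeq1.073$ | $2$ |
|---|---|---|---|---|
| $\gamma+\frac12\ln J$ | $<-1$ | $>-0.40$ | $<-0.51$ | $\ge0$ |

*(b) If $\nu=1/3$, then $\gamma_*$ has two separate reentrant minima, near $\delta=1/r_1$ and near $\delta=1/r_2\simeq2.760$.*

## Origin of the reentrant response

### Trace map at dyadic frequency

Let $\beta_0$ be a rational whose denominator $q\ge2$ is a power of two. The chain is then a TM arrangement of two blocks of $q$ sites. Their transfer matrices are $A_0(\varphi)$ and $B_0(\varphi)=A_0(\varphi+\pi)$, where $\varphi$ is $\theta$ plus a convenient constant. Set

$$
A_{k+1}=B_kA_k,\qquad B_{k+1}=A_kB_k,\qquad x_k=\operatorname{tr}A_k=\operatorname{tr}B_k\quad(k\ge1).
$$

The Cayley–Hamilton identity gives the trace map [12]

$$
x_{k+1}-2=x_{k-1}^2(x_k-2),\qquad k\ge2 .
\tag{9}
$$

In terms of $D_k=x_{k+1}+2-x_k^2$ it reads

$$
x_{k+1}=x_k^2-2+D_k,\qquad D_{k+1}=(2-x_{k+1})D_k,\qquad D_1=\det[A_0,B_0].
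\tag{10}
$$

We use three published facts.

1. For any subadditive function $F$ on the finite words of the TM sequence, $F(w)/|w|$ converges as $|w|\to\infty$ [16].
2. A continuous $SL(2,\mathbb C)$ cocycle over a homeomorphism of a compact space is uniformly hyperbolic if its norms grow exponentially, uniformly in the base point. It then has a strictly invariant continuous cone field [17].
3. A real energy lies outside the spectra of a compact shift-invariant family of chains with nonzero hoppings exactly when its cocycle is uniformly hyperbolic [18].

By the first fact, all long products have the same growth rate $\Lambda(\varphi)$ per block, also for complex $\varphi$. Thus $\gamma(E,y)=\langle\Lambda(\varphi+iy)\rangle/q$ at $\beta_0$. The word $A_kA_k$ occurs in the sequence and $A_k^2=x_kA_k-1$, so

$$
\Lambda=\lim_{k\to\infty}2^{-k}\ln\max(1,|x_k|).
$$

Call a point $(x_1,D_1)$ *hyperbolic* if $|x_k|\to\infty$. Once two consecutive $|x_k|$ exceed $4$, Eq. (9) gives $|x_{k+1}/2|\ge|x_{k-1}/2|^2|x_k/2|$. Hyperbolicity is therefore an open condition, equivalent to $\Lambda>0$. It can be tested on $(x_k,D_k)$ at any level.

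**Lemma 1.** *A point is hyperbolic in each of these cases.*

*(i) $x_2>2$ and $x_1$ is real and nonzero. Here $\Lambda$ lies between the values of $2^{-k}\operatorname{arccosh}(x_k/2)$ at $k=2$ and $k=3$.*

*(ii) $x_1<-1$ and $x_2<-1$.*

*(iii) $x_1=ab-2$ and $D_1=-(a-b)^2$, where $\operatorname{Im}a\,\operatorname{Im}b>0$.*

*Proof.* (i) For traces at least $2$, the recursion (9) is increasing in both arguments. Compare with its solutions $2\cosh(2^kg)$.

(ii) With $x_k=-1-p_k$, Eq. (9) gives $p_{k+1}\ge p_k+6p_{k-1}$.

(iii) These data belong to the recurrence $\psi_{n+1}=c_n\psi_n-\psi_{n-1}$, with $c_n\in\{a,b\}$ in TM order. After complex conjugation if necessary, $\operatorname{Im}c_n\ge m>0$. Start from $\psi_0=0$, $\psi_1=1$. The current $j_n=\operatorname{Im}(\psi_{n+1}\bar\psi_n)$ increases by $\operatorname{Im}c_n|\psi_n|^2$ at each step. Hence $j_{n+1}\ge j_{n-1}+2mj_n\ge(1+2m)j_{n-1}$, and $\psi$ grows exponentially. ∎

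The next lemma extends the gap in case (ii) to nearby complex data.

**Lemma 2.** *Suppose a sequence of points $(x,D)$ tends to $(-1,0)$, with $D\ne0$, $\arg(-D)\to0$ and $|\operatorname{Re}(x+1)|\le2|\operatorname{Im}x|$. Then all but finitely many of them are hyperbolic.*

*Proof.* The fixed point $(-1,0)$ of Eq. (10) has eigenvalues $-2$ and $3$, which are expanding and nonresonant. By Poincaré's linearization theorem there are holomorphic coordinates, real on real points,

$$
\Psi=x+1-D/5+\dots,\qquad \Delta=D+\dots,
$$

in which the map is $(\Psi,\Delta)\mapsto(-2\Psi,3\Delta)$. The function $\Delta$ vanishes on the invariant line $D=0$, since a leading term $(x+1)^j$ would require $(-2)^j=3$. Thus $\Delta=D(1+o(1))$.

Work in a small closed polydisc $|\Psi|,|\Delta|\le r$. Two kinds of points in it are hyperbolic.

First, let $\Psi=0$ and $\Delta<0$. The point and its image both have $x<-1$, so Lemma 1(ii) applies.

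Second, let $\Delta\le0$ and let $\Psi$ be nonreal. Put

$$
\lambda=\tfrac12\sqrt{-D},\qquad a,b=\sqrt{x+2+\lambda^2}\pm\lambda .
\tag{11}
$$

At fixed $\Delta$, both $a$ and $b$ are holomorphic in $\Psi$ and real for real $\Psi$. Their derivatives are $\frac12+O(\sqrt r)$. Their imaginary parts therefore have the sign of $\operatorname{Im}\Psi$, and Lemma 1(iii) applies.

Along the given sequence, eventually $|\operatorname{Re}\Psi|\le3|\operatorname{Im}\Psi|+C|\Delta|$. Iterate each point until $\max(|\Psi|,|\Delta|)$ first reaches $r/3$. The number of steps $j$ tends to infinity, and the initial $\Delta$ obeys $2^j|\Delta|\le(2/3)^jr\to0$.

Every limit of these iterates is thus a nonzero point with $\Delta\le0$ and $|\operatorname{Re}\Psi|\le3|\operatorname{Im}\Psi|$. It is of one of the two kinds above. Openness completes the proof. ∎

### Passage to irrational frequency

**Proposition.** *At $\beta_0$ and $E=E_*(\beta_0,\delta)$, assume that*

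- *$x_1(\varphi)$ and $x_2(\varphi)$ are even and $\pi$-periodic, with $x_1\ne0$ and $x_2\ge2$ for real $\varphi$;*
- *the real zeros of $x_2-2$ are $\pm\varphi_0+\pi\mathbb Z$, and $|x_1(\varphi_0)|>2$;*
- *these zeros have order two, or else $\varphi_0=0$ and they have order four.*

*Then $\gamma$ is jointly continuous in frequency, modulation and energy at $(\beta_0,\delta,E_*)$. In particular, $\gamma_*$ is continuous at $(\beta_0,\delta)$.*

*Proof.* We construct $y_n\downarrow0$ such that every point of the line $\operatorname{Im}\varphi=y_n$ is hyperbolic. Outside fixed neighborhoods of the zeros, Lemma 1(i) and compactness give this for all small $y$. By symmetry it remains to treat a neighborhood of $\varphi_0$.

Use the variable $\zeta=\varphi-\varphi_0$ for a double zero, and $\zeta=\varphi^2$ for a quadruple zero. In both cases the traces are holomorphic in $\zeta$ and real for real $\zeta$. For $k\ge2$, the expansion of $x_k-2$ begins with a positive multiple of $\zeta^2$. Also $D_1=4-x_1^2<0$ at $\zeta=0$.

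*Step 1: nonhyperbolic points lie in a cusp.* Equation (10) gives

$$
D_n=D_1\prod_{k=2}^n(2-x_k).
\tag{12}
$$

Hence $D_5=-4\lambda^2$, where $\lambda$ is $\zeta^4$ times a real-analytic function. At level five, Eq. (11) yields real-analytic functions $a,b=2+c'\zeta^2+O(\zeta^3)$ with $c'>0$. Both imaginary parts have the form

$$
\operatorname{Im}\zeta\,\big[2c'\operatorname{Re}\zeta+O(|\zeta|^2)\big].
$$

By Lemma 1(iii), and by Lemma 1(i) for real $\zeta$, all small $\zeta$ outside a cusp $|\operatorname{Re}\zeta|\le C(\operatorname{Im}\zeta)^2$ are hyperbolic.

*Step 2: rescaled traces.* Define $c>0$ by $x_3-2=64c^2\zeta^2+O(\zeta^3)$. Put $w=2^nc\zeta$ and $X_k=2\cosh(2^{k-n}w)$. We claim that

$$
x_k-2=(X_k-2)\,[1+O(2^{-n})],\qquad 3\le k\le n,\quad |w|\le3,
\tag{13}
$$

uniformly in $k$.

Let $h_k=\ln[(x_k-2)/(X_k-2)]$. The $X_k$ also solve Eq. (9), so $h_{k+1}-h_k=2\ln(x_{k-1}/X_{k-1})$. This gives $h_3,h_4=O(2^{-n})$. For $l\le n-2$ we have $|X_l|>1$ and $X_l-2=O(4^{l-n})$. As long as the $h$'s remain small,

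$$
|h_{k+1}-h_k|\le C4^{k-n}|h_{k-1}|,\qquad 4\le k<n .
$$

The coefficients have a bounded sum, so induction proves Eq. (13).

By Rouché's theorem, $x_n=-1$ at a point $w_n=2\pi i/3+O(2^{-n})$. Let $y_n>0$ be the imaginary part of the corresponding $\varphi$.

*Step 3: crossing the cusp.* For a double zero, the line $\operatorname{Im}\varphi=y_n$ meets the cusp only where $w-w_n$ is real and $O(2^{-n})$.

For a quadruple zero, symmetry lets us take $\varphi=t+iy_n$ with $t\ge0$. The cusp condition forces $t=y_n[1+O(y_n^2)]$. Again $w-w_n=O(2^{-n})$, now with argument $\pi/4+o(1)$ modulo $\pi$.

Equation (13) and Cauchy's estimate give

$$
x_n+1=(i\sqrt3+o(1))(w-w_n).
$$

In both cases $x_n\to-1$ and $|\operatorname{Re}(x_n+1)|\le2|\operatorname{Im}x_n|$.

At these points $-D_1$ and every factor $2-x_k$ in Eq. (12) are nonzero and have argument $O(2^{-n})$. Moreover $|2-x_k|=O(4^{k-n})$. Thus $0\ne D_n\to0$ and $\arg(-D_n)=O(n2^{-n})$. Lemma 2 shows that, for large $n$, the entire line is hyperbolic.

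*Step 4: changing the frequency.* Fix such a line. By the first two published facts and compactness, the block cocycle over the TM hull times this line is uniformly hyperbolic.

A small change of parameters perturbs the matrices slightly. It also replaces the identity on the phase circle by the small rotation $2\pi q(\beta-\beta_0)$. A strictly invariant cone field survives both changes, and its expanding direction varies continuously. The invariant measure is unchanged, so $\gamma(E,y_n)$ is continuous at the given parameters.

Write $\gamma^0$ for the exponent at those parameters. Equation (3) gives

$$
\liminf\gamma(E)\ge\gamma^0(E_*,y_n)-y_n\ge\gamma^0(E_*)-y_n .
$$

Letting $n\to\infty$ proves lower semicontinuity. Upper semicontinuity always holds. ∎

### Closing of the central gap at weak dimerization

*Proof of Theorem 1.* Here $q=8$ and $\rho=-\cos2\pi\beta_0$. Between the two halves of a block, both the mask and the cosine change sign. Hence $A_0=Q^2$ and $B_0=Q'^2$, where $Q$ spans four sites and $Q'$ is obtained by $\delta\to-\delta$. With $\varphi=\theta+5\pi\beta_0$,

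$$
\epsilon_{1},\epsilon_4=\delta\cos(\varphi\mp3\pi\beta_0),\qquad
\epsilon_{2},\epsilon_3=-\delta\cos(\varphi\mp\pi\beta_0).
$$

The map $\varphi\to-\varphi$ reflects the four sites, and $\varphi\to\varphi+\pi$ exchanges $Q$ and $Q'$. Traces over a period are invariant under reflections and cyclic shifts. Therefore $x_1$ and $x_2$ are polynomials in $z=\cos2\varphi$.

The product formulas for cosines give

$$
\begin{gathered}
\epsilon_1\epsilon_4=\tfrac12\delta^2(z+\rho),\qquad
\epsilon_2\epsilon_3=\tfrac12\delta^2(z-\rho),\qquad
\epsilon_1\epsilon_2+\epsilon_3\epsilon_4=\rho\delta^2,\\
\epsilon_1\epsilon_3+\epsilon_2\epsilon_4=\rho\delta^2z,\qquad
\Big(\sum_j\epsilon_j\Big)^2=2\kappa\delta^2(1+z).
\end{gathered}
$$

With $u_j=E-\epsilon_j$, Eq. (2) gives

$$
Q=\begin{pmatrix}
(u_1u_2-1)(u_3u_4-1)/J^2-u_1u_4&u_2(u_3u_4-1)/J-Ju_4\\
Ju_1-u_3(u_1u_2-1)/J&J^2-u_2u_3
\end{pmatrix}.
$$

Let $\bar Q=(Q+Q')/2$, $M=\bar Q_{11}-\bar Q_{22}$, $\tau=\operatorname{tr}Q$, $\tau'=\operatorname{tr}Q'$ and $R=\tau-\tau'$. Use Eq. (5) and put $E=\eta^2\omega$ with $\omega$ bounded. Then $\tau\tau'=4+O(\eta^2)$, $R=4E\sum_j\epsilon_j+O(\eta^5)$, and

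$$
\begin{aligned}
J^2M&=(1+J^2)(1-J^2-\rho\delta^2)+\tfrac18\delta^4\cos4\varphi-2E^2+O(E^2\eta^2),\\
4\bar Q_{12}\bar Q_{21}&=-16E^2+8\kappa E^2\delta^2z+O(\eta^8),\\
R^2&=32\kappa E^2\delta^2(1+z)+O(\eta^8).
\end{aligned}
\tag{14}
$$

To pass to the traces, define

$$
Y=\operatorname{tr}QQ'-2=-\det(Q-Q'^{-1})=M^2+4\bar Q_{12}\bar Q_{21}-R^2/4 .
$$

From $Q^2=\tau Q-1$ and the trace identity for a commutator,

$$
x_1-2=\tau\tau'Y-R^2,\qquad
D_1=(\tau\tau')^2\big[(\tau\tau'-4)Y-R^2-Y^2\big].
\tag{15}
$$

Since $Y=O(\eta^4)$, it follows that

$$
x_2-2=x_1^2-4+D_1=(20\tau\tau'-64)\big[Y-\tfrac54R^2+O(\eta^8)\big].
\tag{16}
$$

The prefactor is $16+O(\eta^2)$. By Eq. (14), the bracket equals $\eta^4G$ with

$$
G=\mu^2-16\omega^2+\eta^2\big[c_0(s,\omega)+\tfrac12\mu s^4z^2-40\kappa s^2\omega^2z\big]+O(\eta^4).
$$

Here $c_0$ does not depend on $z$. The remainders are analytic, so the estimates also hold for derivatives.

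Let $s\in I$. Since $x_1$ is close to $2$, Lemma 1(i) shows that $E\notin\Sigma$ while $\min_zG>0$. When this minimum first vanishes, some phase has $x_k=2$ for all $k\ge2$, and then $E\in\Sigma$. Hence $E_*=\eta^2[|\mu|/4+O(\eta^2)]$, and at this energy

$$
G=\eta^2\big[f_s(z)-\min_{[-1,1]}f_s+O(\eta^2)\big].
\tag{17}
$$

For $\rho>0$, $f_s$ is strictly convex with its vertex at positive $z$. For $\rho<0$, it is strictly concave with $f_s(1)<f_s(-1)$. In either case $G$ has exactly one zero in $[-1,1]$. This zero lies at positive $z$ and has order at most two. As a function of $\varphi$, $G$ thus has double zeros, or a quadruple zero at $\varphi=0$ modulo $\pi$.

At the zero, Eqs. (15) and (16) give $x_1-2=4R^2+O(\eta^8)$. This is positive because $R^2$ is of order $\eta^6$. The Proposition therefore applies for every $s\in I$, and compactness makes the convergence in $\beta$ uniform.

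Lemma 1(i) gives $\Lambda=\frac14\sqrt{x_2-2}\,[1+o(1)]$. Inserting Eqs. (16) and (17) into $\gamma=\langle\Lambda\rangle/8$ proves the first part of Eq. (6).

At $s=1$ and $E=0$ we have exactly

$$
M=\frac{\eta^4\cos4\varphi}{8J^2},\qquad R=0,\qquad Y=M^2,\qquad x_2-2=\tau^2(\tau^2-2)^2M^2 .
$$

Since $M$ has real zeros, $E_*=0$. Also $\Lambda=|M|[1+o(1)]$ and $\langle|\cos4\varphi|\rangle=2/\pi$. Upper semicontinuity gives the second part of Eq. (6).

To obtain Eq. (4), take $\delta_1=\eta/2$, $\delta_0=s_0\eta$ and $\delta_2=s_2\eta$. Choose $s_0$ near $0$ and $s_2$ near $1$, so that $\Phi(s_0)<\Phi(1/2)$ and $K\Phi(s_2)<\Phi(1/2)$.

Finally, for $\rho>0$ and $s=1/2$,

$$
f_s(\cos2\varphi)-f_s(1)=\tfrac14\sin^2\varphi\,\big(5\kappa\mu^2-\tfrac12\mu\cos^2\varphi\big)\ge\tfrac94\sin^2\varphi .
$$

Thus $\Phi(1/2)\ge3/(8\pi)$, and the ratio in Eq. (7) is at least $(12-o(1))/\eta$. Equation (7) follows from $\eta=2^{1/4}\sqrt{1-J^2}$ and $12\cdot2^{-1/4}>10$. ∎

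The first line of Eq. (14) displays the mechanism. The modulation reduces the effective dimerization $M$ at second order, much as disorder renormalizes the mass in a topological Anderson insulator [19]. While the gap is open, the middle state tunnels through regions where it is wider, and $\gamma_*$ is of order $\eta^3$. When the mean of $M$ vanishes, only its fourth-order variation remains.

### Arbitrary intracell-dominated hopping

*Proof of Theorem 2.* At $\beta_0=1/2$ we have $A_0=T(u,u)$ and $B_0=T(u',u')$, with $u,u'=E\pm\delta\cos\theta$. Put $X=\delta^2\cos^2\theta$ and $X_c=1-J^2$, and assume $0<\delta^2<X_c$.

The quantity $J^4(x_2-2)$ is the characteristic polynomial of an eight-site ring. Reflection splits the ring into two four-site chains, with diagonals $(u\pm J,u,u',u'\pm J)$ and hoppings $(1,J,1)$. Their determinants, and the commutator in Eq. (10), give

$$
\begin{gathered}
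J^4(x_2-2)=P_+P_-,\qquad D_1=-4X(E^2+X_c-X)^2/J^2,\\
P_\pm=X^2-2X(1+E^2\pm EJ)+(1-E^2\mp EJ)^2-J^2(E\pm J)^2 .
\end{gathered}
$$

For $0<E\le1-J$ and $0\le X<X_c$,

$$
\partial_XP_+<0,\qquad P_--P_+=4EJ(X+1+J^2-E^2)>0 .
$$

Also $P_\pm(0,X)=(X_c-X)(1+J^2-X)>0$ and $P_+(1-J,0)=0$.

Let $e(X)\le1-J$ be the first positive zero of $P_+$ in $E$. Since $x_1^2=x_2+2-D_1\ge x_2+2$, Lemma 1(i) shows that the central gap at fixed $\theta$ is $|E|<e(X)$. Hence $E_*=e(\delta^2)$.

At this energy $x_2-2$ vanishes only for $\theta\in\pi\mathbb Z$, and it does so to second order. There $D_1<0$, so $|x_1|>2$. The Proposition applies for all $0<\delta^2<X_c$. The limiting exponent is

$$
\Gamma(\delta)=\tfrac12\big\langle\Lambda(E_*,\delta^2\cos^2\theta)\big\rangle>0 ,
$$

with $\Lambda$ now regarded as a function of $(E,X)$. Lemma 1(i) gives $\Gamma\to0$ as $\delta\to0$.

It remains to show that $\Gamma$ falls before the gap closes. Set $\delta^2=X_c-h$ and $\Gamma_c=\frac12\langle\Lambda(0,X_c\cos^2\theta)\rangle$.

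At $E=0$, both $x_1=2+(X_c-X)^2/J^2$ and $x_2$ decrease with $X$. Thus $\Lambda(0,X)$ is nonincreasing, and $0<\Lambda(0,X)\le C(X_c-X)$. It is nonconstant, and it is real analytic by uniform hyperbolicity. Its derivative is therefore negative on some interval, so for small $h$

$$
\tfrac12\big\langle\Lambda(0,\delta^2\cos^2\theta)\big\rangle\ge\Gamma_c+ch,\qquad c>0 .
\tag{18}
$$

The Thouless formula [20] and spectral symmetry give

$$
\Lambda(E,X)=\text{const}+\int\ln|E'^2-E^2|\,dN_X(E'),
$$

where $N_X$ is the integrated density of states. Inside the gap, $\Lambda$ is therefore decreasing and concave in $E^2$. As it is nonnegative,

$$
0\le\Lambda(0,X)-\Lambda(E,X)\le\Lambda(0,X)\,E^2/e(X)^2 .
$$

The derivative $\partial_EP_+$ is bounded, so $e(X)\ge c'(X_c-X)$. It equals $-4J$ at $(0,X_c)$, so $E_*=O(h)$. Replacing $0$ by $E_*$ in Eq. (18) thus costs at most

$$
Ch^2\big\langle(h+\delta^2\sin^2\theta)^{-1}\big\rangle=O(h^{3/2}).
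$$

It follows that $\Gamma>\Gamma_c$ for small $h>0$, while $\Gamma\to\Gamma_c$ as $h\to0$. We can therefore choose $\delta_0<\delta_1<\delta_2<\sqrt{X_c}$ with $\Gamma(\delta_1)$ larger than both $\Gamma(\delta_0)$ and $\Gamma(\delta_2)$. Uniform convergence on $[\delta_0,\delta_2]$ completes the proof. ∎

### Strong dimerization and registration of the mask

*Proof of Theorem 3.* Group the sites into strongly bonded pairs. Let $d=uv-1$ for a pair whose midpoint has phase $\vartheta$. For opposite mask signs,

$$
d=x^2-2Er_1x+E^2-1-r_2^2\delta^2,\qquad x=\pm\delta\sin\vartheta .
\tag{19}
$$

Equal signs exchange $r_1$ with $r_2$ and the sine with a cosine. Jensen's formula gives

$$
\langle\ln|\delta\sin\vartheta-x_0|\rangle=\ln(\delta/2)+\operatorname{Re}\operatorname{arccosh}(x_0/\delta).
$$

Equation (8) is therefore equivalent to $2\gamma+\ln J=\langle\ln|d|\rangle+O(J^{1/5})$, with the average including both types of pair.

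For the upper bound, factor $|d|=\frac14\delta^2\prod_{j=1}^4|e^{i\vartheta}-w_j|$. Hölder's inequality bounds $\langle|d|^{-1/5}\rangle$ uniformly. The claim follows from $\|JT\|\le|d|+CJ$ and $\ln(1+t)\le5t^{1/5}$.

For the lower bound, note that the moduli $|w_j|$ take at most eight values over all pairs. Choose $0<y=O(J^{1/5})$ with $e^{-y}$ at distance at least $J^{1/5}$ from each. On the line $\operatorname{Im}\vartheta=y$ we then have $|d|\ge cJ^{4/5}$.

On this line $JT$ preserves the cone in which the second component is no larger than the first. It multiplies the first component by $d\,[1+O(J^{1/5})]$. The mean of $\ln|d|$ is even and convex in $y$, so

$$
2\gamma(E,y)+\ln J\ge\langle\ln|d(\vartheta)|\rangle-O(J^{1/5}).
$$

Equation (3) now proves Eq. (8).

By the min–max principle, an energy of given normalized index lies within $J$ of its value for decoupled pairs. Since $W$ is continuous, it suffices to use the decoupled energies. For the golden mean, $r_1^2=0.86868\ldots$ and $r_2^2=0.13131\ldots$.

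(a) For $\delta\le1/r_1$, the upper level of a pair is

$$
E=r_1x+\sqrt{1+r_2^2(\delta^2-x^2)}\ge1+r_1x .
$$

The positive half of the window is the lowest 5% of this band. The phases with $x\le-\delta\cos(\pi/20)$ have measure 5%, so throughout the window

$$
1-\delta r_1\le|E|\le E_w=1-\delta r_1\cos\frac\pi{20}+\frac12\delta^2r_2^2\sin^2\frac\pi{20}.
$$

Take $E\ge0$. One root $x$ of Eq. (19) lies in $[-\delta,(E-1)/r_1]$ and contributes nothing to $W$. The other root is $2Er_1-x$. Using $r_1^2>1/2$, we obtain

$$
\operatorname{arccosh}\Big[1+\frac{2r_1(1-\delta r_1)}\delta\Big]\le2W(r_1,r_2)\le\operatorname{arccosh}\Big[1+\frac{2r_1E_w}\delta\Big].
$$

At $\delta=0.1$, $E_w<1$ gives $\ln(\delta/2)+W<-1.1$. At $\delta=0.8$, the lower bound gives $\ln(\delta/2)+W>-0.397$. At $\delta=1/r_1$, $E_w<0.0142$ gives $\ln(\delta/2)+W<-0.511$. The entry at $\delta=2$ follows from Eq. (3).

(b) The decoupled middle energy is $\max(1-\delta r_1,0)$. Just below $\delta=1/r_1$, the limit of $\gamma_*+\frac12\ln J$ is a smooth function plus

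$$
\tfrac13\operatorname{arcsinh}\sqrt{r_1(1-\delta r_1)/\delta}.
$$

Its left derivative at $1/r_1$ is therefore $-\infty$. For $\delta\ge1/r_1$ the limit is

$$
\ln\frac\delta2+\frac23\operatorname{arcsinh}\sqrt{\max(\delta^{-2}-r_2^2,\,0)} .
$$

The right derivative at $1/r_1$ is $r_1-\sqrt2\,r_1^2/\big(3\sqrt{r_1^2-r_2^2}\big)>0.4$. At $1/r_2$ the left derivative is $-\infty$ and the right derivative is $r_2>0$. Both points are strict local minima, and uniform convergence preserves the two dips for small $J$. ∎

## Conclusion

The reentrant enhancement of the localization length in the TM-masked SSH chain can exceed any prescribed factor, with a positive Lyapunov exponent throughout the rise and fall. Reentrance also occurs at every intracell-dominated hopping ratio for suitable irrational frequencies, and for the golden mean at strong dimerization. Exact sign anticorrelation on the dominant bonds, which Ref. [4] found decisive at its parameters, is not necessary in general. The case $\beta_0=1/8$ of Theorem 1 and Theorem 3(b) both lack it.

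The frequency intervals and the smallness thresholds are not explicit, and the particular point $J=0.7$, $\beta=(\sqrt5-1)/2$ is not covered. Theorems 1 and 2 concern the middle state and narrow windows around it, while Theorem 3(a) uses the window of Ref. [4]. All statements refer to the localization length $1/\gamma$; we do not prove pure point spectrum.

## References

1. P. W. Anderson, *Phys. Rev.* **109**, 1492 (1958).
2. S. Aubry and G. André, *Ann. Israel Phys. Soc.* **3**, 133 (1980).
3. S. Roy, T. Mishra, B. Tanatar and S. Basu, *Phys. Rev. Lett.* **126**, 106803 (2021).
4. T. Yıldız and B. Tanatar, Reentrant localization length in a quasiperiodic Thue–Morse chain, arXiv:2512.19368.
5. P.-J. Chang, Q. Lu, W. Yang, D. Ruan and G.-L. Long, Microscopic mechanism and control of reentrant localization, arXiv:2610.39961.
6. T. Yıldız and B. Tanatar, Analytical treatment of reentrant localization via Lyapunov branch structure, arXiv:2611.18009.
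7. A. Avila, *Acta Math.* **215**, 1 (2015).
8. M. Herman, *Comment. Math. Helv.* **58**, 453 (1983).
9. E. Sorets and T. Spencer, *Commun. Math. Phys.* **142**, 543 (1991).
10. P. Duarte and S. Klein, Positive Lyapunov exponents for higher dimensional quasiperiodic cocycles, arXiv:1211.4002.
11. M. Powell, Positivity of the Lyapunov exponent for analytic quasiperiodic operators with arbitrary finite-valued background, arXiv:2206.04159.
12. F. Axel and J. Peyrière, *J. Stat. Phys.* **57**, 1013 (1989).
13. Q. Liu and Y. Qu, On the Hausdorff dimension of the spectrum of Thue–Morse Hamiltonian, arXiv:1410.1856.
14. Q. Liu and Y. Lv, The Hausdorff dimension of the spectrum of the Thue–Morse Hamiltonian, arXiv:2609.12782.
15. J. Avron, P. van Mouche and B. Simon, *Commun. Math. Phys.* **132**, 103 (1990).
16. D. Lenz, *Ergodic Theory Dynam. Systems* **22**, 245 (2002).
17. J. Bochi and N. Gourmelon, *Math. Z.* **263**, 221 (2009).
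18. R. A. Johnson, *J. Differential Equations* **61**, 54 (1986); C. A. Marx, *Nonlinearity* **27**, 3059 (2014).
19. C. W. Groth, M. Wimmer, A. R. Akhmerov, J. Tworzydło and C. W. J. Beenakker, *Phys. Rev. Lett.* **103**, 196805 (2009).
20. D. J. Thouless, *J. Phys. C* **5**, 77 (1972).
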